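\documentclass{moriond}

\usepackage{amsmath,amssymb}

\begin{document}
\vspace*{4cm}
\title{Primordial black holes, a maximal mass for any curvature profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle\abstracts{
The mass of a primordial black hole is usually limited by the causality estimate $M\lesssim10^{38}\,{\rm g}\times t(s)$. Existing derivations need either an exact Friedmann exterior or a homogeneous overdensity, and therefore miss general inflationary perturbations. We prove a bound in full general relativity for spherical curvature perturbations of any amplitude, shape and extent, with shocks and accretion allowed. Let $t_S$ be the time at which the Hubble sphere of a flat Universe contains the entropy that crosses the past light cone of the horizon. In radiation domination $M<c^3t_S/2G\simeq2.02\times10^{38}\,{\rm g}\times t_S(s)$, and an exact solution shows that the coefficient cannot be lowered below $1.43\times10^{38}\,$g. We also treat other equations of state, and derive a second bound which involves the proper age of the fluid.}

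\vspace*{1.cm}

The possible masses of primordial black holes (PBHs) are tied to the epoch at which they appear. Following Carr and Hawking~\cite{CH}, the review by Arbey~\cite{Arbey} compares the Schwarzschild radius with the Hubble distance and arrives at
\begin{equation}
M_{\rm PBH}\lesssim 10^{38}\;{\rm g}\times t(s)\,.\label{eq:old}
\end{equation}
The closest rigorous result is due to Harada and Carr~\cite{HC}. They assume that the Universe is exactly Friedmann outside a region contained in the particle horizon. For radiation, the black hole is then no larger than the Hubble sphere on the same ingoing light cone, and it is smaller still if the region lies inside the sound horizon. The limits for domain walls and vacuum bubbles~\cite{DGV,DV} also use an exact exterior.

Harada and Carr point out that their argument does not apply to the non-localised perturbations produced by inflation. For these there remains the separate-universe scale, which has been computed for homogeneous overdensities~\cite{HC,KHW,CH40}. There are also area bounds in terms of the energy density on the horizon~\cite{HSN,SILS}, but that density is itself an outcome of the collapse. Simulations at large amplitude find masses which depend strongly on the profile~\cite{Uehara}.

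In the following we prove a version of Eq.~\eqref{eq:old} which holds for every spherical profile. It needs no Friedmann exterior and no preferred time slicing. We set $G=c=1$.

\section{Primordial black holes have a past!}

We consider a globally hyperbolic, spherically symmetric solution of the Einstein equations,
\begin{equation}
ds^2=-\Omega^2\,du\,dv+R^2(d\theta^2+\sin^2\theta\,d\phi^2)\,,\qquad u=\eta-\chi\,,\quad v=\eta+\chi\,.
\end{equation}
The Big Bang is at $\eta=0$. There is a regular centre at $\chi=0$, and a second one at some $\chi_1>0$ if space is closed. A point $q$ of the $(u,v)$ plane is a sphere. Its causal past $D(q)$ is the part of spacetime with $u\le u_q$ and $v\le v_q$, and the two light rays which end at $q$ form its past light cone.

We assign to $q$ the mass $M=R(q)/2$. On an apparent horizon this is the usual PBH mass, and on an event horizon it is the irreducible mass. Our bounds hold for all spheres, so they cover both horizons in any slicing.

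We fix $0<w<1$, $1/2<\beta<1$ and $\kappa>0$, and we set $\gamma=3-2\beta>1$. The following assumptions are needed only in $D(q)$.
\begin{itemize}
\item[(A1)] Matter is a perfect fluid with energy density $\rho>0$, pressure $p\ge w\rho$ and entropy density $s\ge\kappa\rho^\beta$. The entropy of a fluid element never decreases.
\item[(A2)] The solution is smooth except across a locally finite set of timelike shock curves, which the fluid crosses transversally. There $\Omega$, $R$ and the first derivatives of $R$ are continuous. The centres are fluid worldlines and meet no other worldline.
\item[(A3)] The function $R^\gamma$ is $C^1$ in $(\eta,\chi)$ up to the Big Bang and the centres, where it vanishes together with its gradient.
\end{itemize}
For $p=w\rho$ one has $s=\kappa\rho^{1/(1+w)}$, so radiation corresponds to $w=1/3$, $\beta=3/4$ and $\gamma=3/2$.

Assumption (A3) holds for the standard initial condition of PBH formation, namely the growing mode
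\begin{equation}
ds^2\simeq-dt^2+a(t)^2e^{2\zeta(r)}\big[dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\big]\qquad(t\to0)\,.\label{eq:zeta}
\end{equation}
Indeed, Anguige and Tod~\cite{AT} proved that for $p=w\rho$ the spatial metric of an isotropic singularity is free data for a unique local solution. Its metric is $Z^{4/(1+3w)}$ times a regular one, where $Z$ has a simple zero at the Big Bang. Hence $R^\gamma=Z^{2/(1+w)}\hat R^\gamma$, where $\hat R$ is regular and vanishes at the centres, and both exponents exceed one. No condition is put on the size or the decay of $\zeta$. In particular $re^{\zeta}$ need not be monotonic, so type II perturbations~\cite{KHW} are included.

Our clock is the entropy $S=S(q)$ which flows out of $D(q)$ through the past light cone of $q$. By (A1), $S(q')\le S(q)$ whenever $q'\in D(q)$. To convert $S$ into a mass, take a flat Friedmann Universe with $s=\kappa\rho^\beta$. Its Hubble radius satisfies $8\pi\rho R^2=3$, so the Hubble sphere contains the entropy $S$ when its radius $R_S$ and mass $M_S$ are given by
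\begin{equation}
S=\frac{4\pi}{3}\,\kappa\Big(\frac{3}{8\pi}\Big)^{\beta}R_S^{\gamma}\,,\qquad M_S=\frac{R_S}{2}\,.\label{eq:RS}
\end{equation}
For radiation this happens at the time $t_S=M_S$. In the unperturbed radiation era a sphere with $HR\le1$ has $t_S=(1+HR)^2\,t$, which is the cosmological time at the centre.

\section{Origin of the horizon area}

We define the Misner--Sharp mass $m$ and two dimensionless variables by
\begin{equation}
x=\frac{2m}{R}=1+\frac{4R_uR_v}{\Omega^2}\,,\qquad X=\frac{8\pi}{3}\rho R^2\,.
\end{equation}
A dot denotes the derivative with respect to the proper time $\tau$ of the fluid, and $\Box=-4\Omega^{-2}\partial_u\partial_v$. We use three standard consequences of the Einstein equations~\cite{MS,Hayward}:
\begin{align}
&\partial_u\big(R_u/\Omega^2\big)\le0\,,\qquad\partial_v\big(R_v/\Omega^2\big)\le0\,,\label{eq:ray}\\
&\Box R=\frac{x}{R}-4\pi R\,(\rho-p)\,,\label{eq:box}\\
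&\dot m=-4\pi R^2p\,\dot R\,,\qquad\text{so that}\qquad\dot x=-\frac{\dot R}{R}\,\big(x+8\pi R^2p\big)\,.\label{eq:xdot}
\end{align}
A sphere is trapped if $R_u<0$ and $R_v<0$. It is anti-trapped if $R_u>0$ and $R_v>0$, which is the nonlinear meaning of ``super-horizon''. In both cases $x>1$. We call $\mathcal A$ the anti-trapped region, and there we write $N=\sqrt{x-1}$.

\medskip\noindent\textbf{Lemma 1.} \textit{A fluid worldline which is trapped remains trapped. The part of a worldline lying in $\mathcal A$ is a single interval, on which}
\begin{equation}
\dot R\ge N\,,\qquad\dot N\le-\frac{1+N^2+3wX}{2R}\,.\label{eq:Ndot}
\end{equation}

\noindent\textit{Proof.} The function $x$ is continuous across shocks. At a trapped point $\dot R<0$, so $x$ increases by Eq.~\eqref{eq:xdot}. It therefore stays above one, and neither $R_u$ nor $R_v$ can change sign. The same argument run backwards shows that a worldline in $\mathcal A$ was in $\mathcal A$ at all earlier times.

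Since $\Omega^2\dot u\dot v=1$, in $\mathcal A$ we have $\dot R=R_u\dot u+R_v\dot v\ge2\sqrt{R_uR_v}/\Omega=N$. Inserting this and $8\pi R^2p\ge3wX$ in Eq.~\eqref{eq:xdot}, with $\dot x=2N\dot N$, gives the second inequality. $\square$

\medskip
Monotonicity of the mass for non-negative pressures is well known, and Burnett~\cite{Burnett} used it to bound the lifetime of closed universes. The new ingredient is the next lemma. It shows that the size of a sphere is controlled by the super-horizon part of its past alone, however complicated the flow is elsewhere. We write $f_\pm=\max(\pm f,0)$ and $dV=\frac12\Omega^2du\,dv$.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $q_*$ be a point where $R$ is maximal in $D(q)$. For every $\alpha\ge\gamma$,}
\begin{equation}
R(q)^\alpha\le R(q_*)^\alpha\le\frac{\alpha}{2}\int_{\mathcal A\cap D(q_*)}R^{\alpha-2}\Big[4\pi R^2(\rho-p)-1-(2-\alpha)N^2\Big]_+dV\,.\label{eq:sum}
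\end{equation}

\noindent\textit{Proof.} By (A3) the maximum exists and lies neither on the Big Bang nor on a centre. Moving from $q_*$ to the past along either light ray keeps us in $D(q)$, so $R_u\ge0$ and $R_v\ge0$ at $q_*=(u_*,v_*)$. Equation~\eqref{eq:ray} then gives
\begin{equation}
R_u\ge0\ \text{ on the past ray }v=v_*\,,\qquad R_v\ge0\ \text{ on the past ray }u=u_*\,.\label{eq:signs}
\end{equation}
It follows that $D(q_*)$ contains no trapped point. Otherwise the worldline through that point would still be trapped when it leaves $D(q_*)$ across one of these rays, contradicting Eq.~\eqref{eq:signs}.

Let $F=R^\alpha$. Where $R>0$, the functions $F_u$ and $F_v$ are locally Lipschitz by (A2). Therefore, almost everywhere,
\begin{equation}
\partial_v(F_u)_++\partial_u(F_v)_-=F_{uv}\,\big(\mathbf 1_{F_u>0}-\mathbf 1_{F_v<0}\big)=F_{uv}\,\mathbf 1_{\mathcal A}\,.\label{eq:div}
\end{equation}
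For the last step, note that $F_{uv}$ vanishes almost everywhere on the sets $F_u=0$ and $F_v=0$. The bracket vanishes where $F_u$ and $F_v$ have opposite signs, and they are never both negative.

We integrate Eq.~\eqref{eq:div} with $du\,dv$ over $D(q_*)$, after removing strips of width $\epsilon$ along the Big Bang and the centres. The left side gives three kinds of boundary terms.
\begin{itemize}
\item Those along the strips tend to zero with $\epsilon$, by (A3).
\item The ray $u=u_*$ gives $\int(F_v)_-\,dv=0$, by Eq.~\eqref{eq:signs}.
\item The ray $v=v_*$ gives $\int(F_u)_+\,du=\int F_u\,du$. This tends to $F(q_*)$, because the ray starts on the Big Bang or on a centre.
\end{itemize}
On the right side $F_{uv}\,du\,dv=-\frac12\Box F\,dV$. Equation~\eqref{eq:box} and $(\nabla R)^2=-N^2$ give, in $\mathcal A$,
\begin{equation}
-\tfrac12\Box F=\frac{\alpha}{2}R^{\alpha-2}\Big[4\pi R^2(\rho-p)-1-(2-\alpha)N^2\Big]\,.
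\end{equation}
Taking the positive part and letting $\epsilon\to0$ proves the lemma. $\square$

\medskip
We now rewrite such integrals along the flow. A thin tube of worldlines with rest-frame width $d\ell$ has $dV=d\tau\,d\ell$ and carries the entropy $4\pi R^2s\,d\ell$. This entropy is largest when the tube leaves $D(q_*)$, and the exit values add up to $S(q_*)\le S$. Moreover (A1) and Eq.~\eqref{eq:RS} give $4\pi R^2s\ge3S\,R_S^{-\gamma}X^\beta R^{\gamma-1}$. Hence, for any function $f\ge0$,
\begin{equation}
\int_{\mathcal A\cap D(q_*)}f\,dV\le\frac{R_S^\gamma}{3}\;\sup\int f\,X^{-\beta}R^{1-\gamma}\,d\tau\,,\label{eq:tubes}
\end{equation}
where the supremum runs over the worldline segments contained in $\mathcal A\cap D(q_*)$.

\section{Maximal mass of primordial black holes}

Let $\lambda=\frac32(1-w)$ and $\nu=3w$. For $b,x>0$ we define
\begin{equation}
h(b,x)=\max_{X>0}\frac{\lambda X-b}{X^\beta\,(x+\nu X)}\,,\qquad h_0=h(1,1)\,,\qquad h_\infty=h(2\beta-1,1)\,.
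\end{equation}
The maximum is positive and finite. It is reached at the only positive root of the quadratic equation
\begin{equation}
(\lambda x+\nu b)\,X=\beta\,(\lambda X-b)(x+\nu X)\,.\label{eq:quad}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{Under (A1)--(A3), every sphere satisfies $M\le C\,M_S$, where}
\begin{equation}
C^\gamma=\frac{\gamma\sqrt\pi}{6}\,\frac{\Gamma(\beta-\frac12)}{\Gamma(\beta)}\;h_0^{\,1-\frac1{2\beta}}\;h_\infty^{\,\frac1{2\beta}}\,.\label{eq:C}
\end{equation}
\textit{For radiation $C<1/2$, so that}
\begin{equation}
M<\frac{c^3\,t_S}{2G}\simeq2.02\times10^{38}\;{\rm g}\times t_S(s)\,.\label{eq:main}
\end{equation}

\noindent\textit{Proof.} We take $\alpha=\gamma$ in Lemma 2 and use $4\pi R^2(\rho-p)\le\lambda X$ and $2-\gamma=2\beta-1$. Equation~\eqref{eq:tubes} then gives
\begin{equation}
R(q)^\gamma\le\frac{\gamma}{6}\,R_S^\gamma\;\sup\int\frac{\big[\lambda X-1-(2\beta-1)N^2\big]_+}{X^\beta}\,\frac{d\tau}{R}\,.
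\end{equation}
This choice of $\alpha$ makes the integral scale invariant. By Lemma 1, $N$ decreases strictly along each segment and $d\tau/R\le2\,|dN|/(1+N^2+\nu X)$. Physically, a high density increases the integrand, but its pressure shortens the super-horizon phase. Whatever the history $X(\tau)$, we obtain
\begin{equation}
\Big(\frac{M}{M_S}\Big)^\gamma\le\frac{\gamma}{3}\int_0^\infty h\big(1+(2\beta-1)N^2,\,1+N^2\big)\,dN\,.\label{eq:hint}
\end{equation}

To bound this integral, let $L>0$ and substitute $X=LY$ in the definition of $h$. The statement $h(b,x)\le L^{-\beta}$ is then equivalent to
\begin{equation}
L\,\big(\lambda Y-\nu Y^{1+\beta}\big)\le b+x\,Y^\beta\qquad\text{for all }Y>0\,,
\end{equation}
which is linear in $(L,b,x)$. It holds for $(h_0^{-1/\beta},1,1)$ and for $(h_\infty^{-1/\beta},2\beta-1,1)$. Adding the first inequality to $N^2$ times the second shows that the integrand of Eq.~\eqref{eq:hint} is at most $(h_0^{-1/\beta}+h_\infty^{-1/\beta}N^2)^{-\beta}$. Equation~\eqref{eq:C} now follows from
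\begin{equation}
\int_0^\infty\frac{dN}{(A+BN^2)^\beta}=\frac{\sqrt\pi}{2}\,\frac{\Gamma(\beta-\frac12)}{\Gamma(\beta)}\,A^{\frac12-\beta}B^{-\frac12}\,.
\end{equation}

For radiation $\lambda=\nu=1$. The roots of Eq.~\eqref{eq:quad} are $X=3$ for $h_0$ and $X=(3+\sqrt{17})/4$ for $h_\infty$. Therefore
\begin{equation}
h_0=\tfrac12\,3^{-3/4}<0.21935\,,\qquad h_\infty<0.29879\,,\qquad I\equiv\frac{\sqrt\pi}{2}\,\frac{\Gamma(1/4)}{\Gamma(3/4)}<2.62206\,.
\end{equation}
Equation~\eqref{eq:C} gives $C^{9/2}=I^3h_0h_\infty^2/8<0.04413<2^{-9/2}$, that is $C<1/2$. $\square$

\medskip
The constant is not far from the best possible one. Consider the closed radiation Universe, with $R=a_m\sin\eta\,\sin\chi$, which satisfies (A1)--(A3). At maximal expansion its equator $\eta=\chi=\pi/2$ is marginally trapped, with $R=a_m$ and $8\pi\rho\,a_m^2=3$. The past light cone of this sphere is crossed by all the fluid, whose volume is $2\pi^2a_m^3$. Equation~\eqref{eq:RS} gives $R_S^{3/2}=\frac{3\pi}{2}a_m^{3/2}$. The optimal constant for radiation thus satisfies
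\begin{equation}
0.355<\Big(\frac{2}{3\pi}\Big)^{2/3}\le C_{\rm opt}<0.5\,.\label{eq:window}
\end{equation}
This remains true if only trapped spheres are considered, since the equator becomes trapped immediately afterwards. In grams, the optimal coefficient in Eq.~\eqref{eq:main} lies between $1.43\times10^{38}$ and $2.02\times10^{38}$.

\section{Constraints on primordial black holes}

For a radiation fluid, Eq.~\eqref{eq:main} gives:
\begin{itemize}
\item $M<2.1\times10^{15}$ g for $t_S=10^{-23}$ s,
\item $M<1.1\,M_\odot$ for $t_S=10^{-5}$ s,
\item $M<1.1\times10^5\,M_\odot$ for $t_S=1$ s.
\end{itemize}
The pressure drops during the QCD crossover, but it stays above $\rho/5$~\cite{Byrnes}. This case is covered by $w=1/5$ and $\beta=3/4$, with $\kappa$ the smallest value of $s/\rho^{3/4}$ in $D(q)$. Equation~\eqref{eq:quad} then gives $h_0<0.408$ and $h_\infty<0.515$, so that $C<0.74$.

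The bound can be written in terms of the initial profile. Suppose that the Universe is radiation dominated, that the past of the horizon meets the Big Bang inside the comoving radius $r_*$, and that it contains no shock. Entropy is then conserved, and Eq.~\eqref{eq:zeta} gives $S\le4\pi sa^3\int_0^{r_*}e^{3\zeta}r^2dr$, where $sa^3$ is the background constant. Hence
\begin{equation}
M<\frac12\,M_H(r_*)\,\big\langle e^{3\zeta}\big\rangle^{2/3}\,,\qquad\big\langle e^{3\zeta}\big\rangle=\frac{3}{r_*^3}\int_0^{r_*}e^{3\zeta}r^2dr\,,\label{eq:profile}
\end{equation}
where $M_H(r_*)$ is the background Hubble mass when $aH=1/r_*$. The radius $r_*$ labels the ingoing light ray which reaches the horizon, and thus plays the role of an advanced time. Equation~\eqref{eq:profile} holds on every such ray, so it limits accretion as well as formation. The profile enters only through one average, and its gradients do not appear. If shocks multiply the entropy by some factor, the bound is multiplied by the power $2/3$ of that factor.

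We can now compare with Ref.~\cite{HC}. In the background, the ray from $r_*$ crosses the Hubble sphere at $r_*/2$, where the Hubble mass is $M_H(r_*)/4$. For $\langle e^{3\zeta}\rangle=1$, the limit of Harada and Carr for causally produced PBHs therefore reads $M\le M_S/4$. It is stronger than ours by a factor of two where it applies. However, Eq.~\eqref{eq:window} shows that $M\le M_S/4$ fails without the Friedmann exterior, whereas $M<M_S/2$ always holds.

Theorem 1 can also be read as a minimal requirement for making a black hole. Radiation with $g_*$ degrees of freedom has $\kappa=\frac43(\pi^2g_*/30)^{1/4}$ in Planck units, and $R_S>4M$ gives
\begin{equation}
S>6.8\,g_*^{1/4}\,\big(M/m_{\rm Pl}\big)^{3/2}\,,\qquad m_{\rm Pl}\simeq2.18\times10^{-5}\;{\rm g}\,.
\end{equation}
The power $3/2$ is familiar from 't~Hooft's estimate of the largest entropy which a ball of radiation can hold~\cite{tHooft}. Here it appears in a lower bound, on the entropy in the past of the horizon.

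Finally we bring in the proper time. Let $T$ be the age of $q$, defined as the supremum of the proper lengths of the fluid worldlines in $D(q)$.

\medskip\noindent\textbf{Theorem 2.} \textit{Under (A1)--(A3) with $w=1/3$ and $\beta=3/4$, every sphere satisfies}
\begin{equation}
M^4\le\frac{2}{5^{3/2}}\;T\,t_S^3\,.\label{eq:age}
\end{equation}

\noindent\textit{Proof.} We take $\alpha=2$ in Lemma 2. The integrand is at most $X$, and Eq.~\eqref{eq:tubes} gives
\begin{equation}
R(q)^2\le\frac{R_S^{3/2}}{3}\,\sup\int\mu\,d\tau\,,\qquad\mu^4=\frac{X}{R^2}=\frac{8\pi}{3}\rho\,.\label{eq:R2}
\end{equation}
Parametrise one segment by $0<\tau<T'$, with $T'\le T$, and let $K=N/R>0$. Lemma 1 implies
\begin{equation}
\dot K\le-\tfrac32K^2-\tfrac12\mu^4\,.
\end{equation}
In particular $1/K$ grows at a rate of at least $3/2$, so $K\le2/(3\tau)$. We multiply the inequality by $\tau^{4/3}$ and integrate by parts. The boundary term vanishes at $\tau=0$, and the one at $T'$ is non-positive and can be dropped. Maximising over $K$ then gives
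\begin{equation}
\frac12\int\mu^4\tau^{4/3}d\tau\le\int\Big(\frac43\tau^{1/3}K-\frac32\tau^{4/3}K^2\Big)d\tau\le\frac{8}{27}\int_0^T\tau^{-2/3}d\tau=\frac89\,T^{1/3}\,.
\end{equation}
By H\"older's inequality,
\begin{equation}
\int\mu\,d\tau\le\Big(\frac{16}{9}T^{1/3}\Big)^{1/4}\Big(\int_0^T\tau^{-4/9}d\tau\Big)^{3/4}=\frac{6}{5^{3/4}}\,T^{1/2}\,.
\end{equation}
We insert this in Eq.~\eqref{eq:R2}, square, and use $R=2M$ and $R_S=2t_S$. $\square$

\medskip
Let $n=(t_S/T)^{3/2}$ be the entropy $S$ in units of the entropy of a Hubble sphere of age $T$. Equation~\eqref{eq:age} becomes
\begin{equation}
M<2.63\times10^{38}\;{\rm g}\times\sqrt n\times T(s)\,.
\end{equation}
This has the form of Eq.~\eqref{eq:old}, with the proper age as time variable. It improves on Theorem 1 when $T<0.34\,t_S$. It also shows that a PBH can exceed the usual estimate by a large factor $k$ only if its past contains at least of order $k^2$ Hubble spheres of entropy.

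The exponents in Eq.~\eqref{eq:age} cannot be improved for general spheres. In the flat Universe with $a=\eta$ one has $M=\eta r/2$ and $T=\eta^2/2$. For $r\gg\eta$ one also has $(2t_S)^{3/2}\simeq6\eta r^2$. Hence $M^4/(T\,t_S^3)\to1/36$, while $t_S/T\to\infty$.

\section{Perspectives}

The relation between PBH masses and the Hubble mass does not depend on a Friedmann exterior or on a model for the overdensity. For spherical growing modes of a fluid, it follows from the Einstein equations, a lower bound on the pressure and the second law.

The result has definite limits. Spherical symmetry excludes spin and gravitational waves, and (A1) excludes domain walls and vacuum bubbles. Some condition such as (A3) is unavoidable, since the white-hole singularity of the Kruskal spacetime produces a horizon without any entropy.

Two questions remain open. The first is the exact value of the constant within the interval~\eqref{eq:window}. The second is whether $n$ is bounded for trapped spheres, which would give a limit in terms of the age $T$ alone. We have not proved this, and both of our bounds involve the entropy of the causal past.

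\end{document}
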